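\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dl}{\Delta_{\mathrm{lin}}}
\newcommand{\Dk}{\Delta_{\mathrm{K}}}

\begin{document}

\title{Sequential measurements: a robust Busch-Gleason theorem with optimal error rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kraus rule for sequential measurements is known to follow from postulates of the Busch-Gleason type when these hold exactly. Here they are allowed to fail by $\eps$ in probability. The resulting error is found for a device of input dimension $d$ and output dimension $d'$, checked against a reference system of dimension $k$. For $k\le d$ the probabilities lie within order $\eps\sqrt{d/k}$ of a linear rule, up to a logarithmic factor, and this rate is optimal in the same sense. For $k\ge d$ they lie within $31\eps$ of the Kraus rule. For $d'\le k<d$ the worst distance from the Kraus rule, over any number of outcomes, is of order exactly $\eps^{1/(1+d'(d-k))}$, and for $k<\min(d,d')$ it need not vanish with $\eps$. Applications are given to the BB84 protocol and to conjugate coding, where a device obeying the postulates with vanishing error outperforms every quantum measurement.
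\end{abstract}

\maketitle

\section{Introduction}

A proof of quantum security is a statement about everything an eavesdropper might do. Her device acts between the sender's preparation and the receiver's measurement, and it is normally described by Kraus operators \cite{kraus}. Deriving that description from operational postulates shows what the security depends upon. Postulates can only be supported to finite precision, however, and the entanglement available for checking them is limited. It is therefore important to know how far a device may stray from the Kraus formalism if it almost obeys the postulates, and how the answer depends on the size of the entangled reference.

The subject begins with Gleason's theorem \cite{gleason} and its version for generalised measurements \cite{busch,caves}, which obtain Born's rule from noncontextuality. Cassinelli and Zangh\`i treated sequences of projective measurements \cite{cz}. Flatt, Barnett and Croke \cite{fbc} obtained the general Kraus rule in two steps: the joint probability is first shown to be linear, and positivity in the presence of a reference then fixes its form. Shrapnel, Costa and Milburn take completely positive maps as the events and arrive at process matrices \cite{scm}. Linearity has also been traced to no-signalling \cite{sbg}, to the remaining postulates of quantum theory \cite{mgm} and, most recently, to the consistency of local measurements \cite{fw}. In each of these works the assumptions hold exactly and no error bound is given.

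The closest quantitative work concerns Wigner's theorem. Cuesta and Wolf \cite{cw} showed that a map which almost preserves transition probabilities is near a linear map in Hilbert-Schmidt norm. Their bound loses a factor $d$, and they proved that a logarithmic loss is unavoidable. Cuesta \cite{cuesta} reduced the loss to $d^{1/2+o(1)}$. Those results involve neither a reference nor positivity, and the distinguishability of measurement statistics is governed by the trace norm.

In what follows, both steps of Ref.~\cite{fbc} are made quantitative for every reference dimension, with upper bounds and with devices that attain them. The two steps behave differently. A small reference costs a power of the dimension in the first step and a power of $\eps$ in the second. The exact theorem is recovered at $\eps=0$.

The postulates and results are set out first. A single measurement is then analysed, which attaches an output state to each input. The main section determines how close this assignment is to a linear map and to a completely positive one. Three applications follow, and the mathematical tools are collected in an appendix.

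\section{Sequential measurements}

A device receives a system of dimension $d\ge2$, returns one of $m$ outcomes and releases a system of dimension $d'$. If it absorbs its input then $d'=1$. Quantum theory describes it by an instrument, a set of completely positive maps $\Phi_i$ with trace-preserving sum. For a second measurement $\{\pi_j\}$ the Kraus rule is
\begin{equation}\label{kraus}
P(i,j|\rho)=\Tr[\pi_j\Phi_i(\rho)],\qquad \Phi_i(\rho)=\sum_l A_{il}\rho A_{il}^\dagger .
\end{equation}
It is convenient to write $\Phi=\bigoplus_i\Phi_i$. This map takes values in the algebra $\mathcal A$ of block-diagonal matrices with $m$ blocks of size $d'$, and so of total size $N=md'$. For a vector $\phi$, $\Phi(\phi)$ stands for $\Phi(\proj\phi)$.

No such description of the device will be assumed. The system is accompanied by a reference of dimension $k$ which does not enter the device; $k=1$ means that there is none. The pair is prepared in a pure state $\Psi$. After the device has acted a \emph{test} $e$ is made: a second measurement, which may depend on $i$, ending in the answer yes or no. A test is represented by an operator $E=\bigoplus_iE_i$ in $\mathcal A\otimes M_k$ with $0\le E\le I$, and each such operator represents one or more tests. If the operator has the form $E\otimes I$ with $E\in\mathcal A$, then $e$ is called a \emph{system test} with operator $E$.

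The device is specified by probabilities $P(e|\Psi)$ for the answer yes. These equal $0$ and $1$ for the tests which always answer no and yes. They need not be continuous, and may differ between tests with the same operator. For a state $\phi$ of the system alone, $P(e|\phi)$ means $P(e|\phi\otimes\ket1)$. Unnormalised vectors are included through $P(e|t\Psi)=|t|^2P(e|\Psi)$.

Three postulates are imposed, each with tolerance $\eps<1$. In them $\Psi,\Psi_a,\Psi'_b$ are unit vectors and $p,p'$ are finite probability distributions.
\begin{itemize}
\item[(P1)] If $\sum_ap_aE_a=\sum_bp'_bE'_b$ for tests $e_a,e'_b$, then for every $\Psi$
\[
\Big|\sum_ap_aP(e_a|\Psi)-\sum_bp'_bP(e'_b|\Psi)\Big|\le\eps .
\]
\item[(P2)] If $\sum_ap_a\proj{\Psi_a}=\sum_bp'_b\proj{\Psi'_b}$, then for every $e$
\[
\Big|\sum_ap_aP(e|\Psi_a)-\sum_bp'_bP(e|\Psi'_b)\Big|\le\eps .
\]
\item[(P3)] Let $\sum_c\proj{f_c}=I$ on the reference, and let $\phi_c=\braket{f_c}{\Psi}$ be the conditional vectors of the system. If the $e_c$ are system tests and $e$ has the operator $\sum_cE_c\otimes\proj{f_c}$, then
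\[
\Big|P(e|\Psi)-\sum_cP(e_c|\phi_c)\Big|\le\eps .
\]
\end{itemize}
The first two say that the statistics barely distinguish equivalent measurements or equivalent preparations, in the sense of Ref.~\cite{spekkens}. The third says that it barely matters whether the reference is measured before or after the device acts. It replaces the assumption that the identity map acts on the reference.

The quantities of interest are
\begin{equation}
\Delta=\inf_\Lambda\,\sup_{e,\phi}\big|P(e|\phi)-\Tr[E\Lambda(\phi)]\big| ,
\end{equation}
where $e$ runs over system tests and $\phi$ over unit vectors. The symbol $\Dl$ is used when $\Lambda$ ranges over all linear maps into $\mathcal A$, and $\Dk$ when it ranges over instruments. Any set of pairs $(i,j)$ defines a test, so $\Dk$ bounds the total variation distance from Eq.~\ref{kraus}. Mixed inputs are covered by averaging.

Below, $C$ and $c$ are positive absolute constants, while $C'$ and $c'$ may depend on $d,d',k$ but not on $m$ or $\eps$. Their values may change between appearances. The main result of this work has two parts.

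\emph{(I) Linearity.} For $k\le d$, every device obeying the postulates has
\begin{equation}\label{linup}
\Dl\le C\eps\sqrt{\frac dk\,\ln(2Nk)} .
\end{equation}
For all sufficiently large $d$, all $k\le d$ and all $\eps\le d^{-1/2}$, some such device with $N\le128d^2$ has
\begin{equation}\label{linlow}
\Dl\ge c\,\eps\sqrt{\frac{d}{k\ln d}} .
\end{equation}

\emph{(II) The Kraus rule.} If $k\ge d$, every device obeying the postulates has
\begin{equation}\label{full}
\Dk\le31\eps .
\end{equation}
If $d'\le k<d$ then, for all sufficiently small $\eps$,
\begin{equation}\label{holder}
c'\eps^{1/(1+q)}\le\sup\Dk\le C'\eps^{1/(1+q)},\qquad q=d'(d-k),
\end{equation}
where the supremum is over such devices with any finite number of outcomes. If $k<\min(d,d')$, some device has $\eps=0$ and $\Dk>0$.

\section{Approximate single measurements}

For a fixed input, the device and the test together form a single measurement. Its analysis is a stepping stone to the sequential problem, and uses a separation argument of the kind found in Ref.~\cite{cw}.

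Fix a unit vector $\Psi$. Let $p_-(E)$ and $p_+(E)$ be the infimum and supremum of $\sum_ap_aP(e_a|\Psi)$ over mixtures of tests with average operator $E$. Then $p_-$ is convex, $p_+$ is concave, and $p_+-\eps\le p_-$ by (P1). A hyperplane therefore separates the region above $p_-$ from that below $p_+-\eps$. It is not vertical, because the set $0\le E\le I$ has interior points. Hence there are a number $x$ and a Hermitian $X\in\mathcal A\otimes M_k$ with
\[
0\le P(e|\Psi)-x-\Tr(XE)\le\eps
\]
for all tests. The test which always answers no gives $-\eps\le x\le0$, so that $|P(e|\Psi)-\Tr(XE)|\le\eps$.

Write $X=X_+-X_-$ for the positive and negative parts. Taking for $E$ the identity and the projectors onto their supports shows that $\Tr X_-\le\eps$ and $|\Tr X_+-1|\le\eps$. The density operator $\Omega(\Psi)=X_+/\Tr X_+$ thus satisfies
\begin{equation}\label{born}
\big|P(e|\Psi)-\Tr[E\,\Omega(\Psi)]\big|\le3\eps .
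\end{equation}
One such operator is chosen for each ray, and $\Omega(t\Psi)=|t|^2\Omega(\Psi)$ defines the rest. Let $\sigma(\phi)\in\mathcal A$ be the partial trace of $\Omega(\phi\otimes\ket1)$ over the reference. It reproduces the system tests on unit vectors to within $3\eps$.

The remaining postulates now become statements about $\Omega$. Put $\eta=14\eps$. By (P2) and Eq.~\ref{born}, the averages of $\Omega$ over two equivalent ensembles differ by at most $7\eps$ on each test. Their difference is traceless, so its trace norm is at most $\eta$. Splitting complex coefficients into real and imaginary parts, and these into positive and negative parts, gives
\begin{equation}\label{M}
\sum_at_a\proj{\Psi_a}=0\quad\Longrightarrow\quad
\Big\|\sum_at_a\Omega(\Psi_a)\Big\|_1\le\eta\sum_a|t_a|\,\|\Psi_a\|^2 .
\end{equation}
The same holds for $\sigma$.

Next, in (P3) let $E_c$ project onto the positive part of $\bra{f_c}\Omega(\Psi)\ket{f_c}-\sigma(\phi_c)$. These positive parts have total trace at most $7\eps$, and so do the negative parts, since the traces sum to zero. An arbitrary finite family $f_c$ can be rescaled and completed to a resolution of the identity, so that
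\begin{equation}\label{S}
\sum_c\big\|\bra{f_c}\Omega(\Psi)\ket{f_c}-\sigma(\braket{f_c}{\Psi})\big\|_1
\le\eta\,\Big\|\sum_c\proj{f_c}\Big\|\,\|\Psi\|^2 .
\end{equation}
An unlabelled norm of an operator always means the operator norm. Equations~\ref{M} and \ref{S} contain everything needed for the upper bounds.

\section{Main result: Stability of the Kraus rule}

\subsection{Linearity}

By the minimax argument in the appendix, it is enough to approximate $\sigma$ on average over each finite ensemble, using a linear map that may depend on the ensemble. This map will be built by probing $\Omega$ with random entangled states. The appendix also shows that $\Omega$ may be taken to be measurable, at the price of replacing $\eta$ by $C\eta$, and that Eq.~\ref{M} then holds for expectations. Put $L=\ln(2Nk)$.

Let $\phi_a$, $a\in S$, be a finite family of system vectors, and write $w(S)=\sum_{a\in S}\|\phi_a\|^2$. Take independent standard complex Gaussian vectors $z_a,z'_a$ of the reference, scaled so that $\E\proj{z_a}=\E\proj{z'_a}=I/k$. Define
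\begin{equation}
U_S=\sum_{a\in S}\phi_a\otimes z_a,\qquad V_S=\sum_{a\in S}\phi_a\otimes z'_a .
\end{equation}
With $\zeta$ running over the fourth roots of unity, set
\begin{equation}
\Omega(U,V)=\frac14\sum_\zeta\zeta\,\Omega(U+\zeta V),\qquad
\lambda_S(a)=\E\,\bra{z_a}\Omega(U_S,V_S)\ket{z'_a}.
\end{equation}
The same combination of the operators $\proj{U+\zeta V}$ equals $\ket U\bra V$, and $\E\braket{z_a}{U_S}=\phi_a$. For a linear device $\lambda_S(a)$ would therefore be exactly $\sigma(\phi_a)$.

For any device, $\lambda_S(a)$ is given by a linear map. Let $\rho=\sum_{a\in S}\proj{\phi_a}$, with inverses taken on its support. The vector
\[
\hat z(\phi_a)=\braket{\rho^{-1}\phi_a}{U_S}=\sum_b\bra{\phi_a}\rho^{-1}\ket{\phi_b}\,z_b
\]
is the conditional mean of $z_a$ given $U_S$. Indeed, the covariance of $z_a-\hat z(\phi_a)$ with $\braket x{U_S}$ is proportional to $\braket{\phi_a}x-\bra{\phi_a}\rho^{-1}\rho\ket x=0$ for every $x$. Define $\hat z'$ from $V_S$ in the same way. Then
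\begin{equation}\label{reg}
\lambda_S(a)=\Lambda_\rho(\phi_a),\qquad
\Lambda_\rho(\ket x\bra y)=\E\,\bra{\hat z(x)}\Omega(U_S,V_S)\ket{\hat z'(y)} .
\end{equation}
The map $\Lambda_\rho$ is linear. It depends on the family only through $\rho$, because $U_S$ and $V_S$ are independent Gaussians of covariance $\rho\otimes I/k$.

It remains to compare $\lambda_S(a)$ with $\sigma(\phi_a)$. Consider first the effect of shrinking the family to a subset $T\subset S$. Averaging $\ket{U_S}\bra{V_S}$ over the variables outside $T$ gives $\ket{U_T}\bra{V_T}$. By Eq.~\ref{M}, the operator
\[
D=\E_{S\setminus T}\,\Omega(U_S,V_S)-\Omega(U_T,V_T)
\]
then obeys $\|D\|_1\le2\eta\,[\|U_T\|^2+\|V_T\|^2+w(S\setminus T)]$. Since $\E\|U_T\|^4\le2w(T)^2$, it follows that $(\E\|D\|_1^2)^{1/2}\le6\eta\,w(S)$.

For $a\in T$ one has $\lambda_S(a)-\lambda_T(a)=\E\bra{z_a}D\ket{z'_a}$. Choose fixed contractions $y_a\in\mathcal A$ which attain the trace norms of these differences. The sum of the trace norms is then $\E\Tr(DY)$, where $Y=\sum_{a\in T}y_a\otimes\ket{z'_a}\bra{z_a}$. The appendix gives $\E\|Y\|^2\le CL(1+|T|/k)$, and the Cauchy-Schwarz inequality yields
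\begin{equation}\label{compare}
\sum_{a\in T}\|\lambda_S(a)-\lambda_T(a)\|_1\le C\eta\,w(S)\sqrt{L\,(1+|T|/k)} .
\end{equation}

A family with $|T|\le k$ can be handled by measuring the reference. Let $\xi$ also run over the fourth roots of unity, and put
\[
\Psi_\zeta=U_T+\zeta V_T,\qquad f_{a\xi}=z'_a+\xi z_a,\qquad \chi_{a\zeta\xi}=\braket{f_{a\xi}}{\Psi_\zeta}.
\]
Polarisation gives the two identities
\[
\lambda_T(a)=\frac1{16}\sum_{\zeta,\xi}\zeta\xi\,\E\bra{f_{a\xi}}\Omega(\Psi_\zeta)\ket{f_{a\xi}},\qquad
\proj{\phi_a}=\frac1{16}\sum_{\zeta,\xi}\zeta\xi\,\E\proj{\chi_{a\zeta\xi}} .
\]
Equation~\ref{S} replaces each matrix element in the first by $\sigma(\chi_{a\zeta\xi})$. Equation~\ref{M}, applied to the second, replaces the resulting combination by $\sigma(\phi_a)$. To bound the cost, let $\beta_\xi=\|\sum_{a\in T}\proj{f_{a\xi}}\|$ and note that $\sum_a\|\chi_{a\zeta\xi}\|^2\le\beta_\xi\|\Psi_\zeta\|^2$. Summed over $a$, the two replacements cost at most
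\[
\eta\,w(T)+2\eta\max_{\zeta,\xi}\E\big[\beta_\xi\|\Psi_\zeta\|^2\big].
\]
As $|T|\le k$, the appendix gives $\E\beta_\xi^2\le C$, so this is at most $C\eta\,w(T)$.

Larger families are reached by repeated halving, a device familiar from the three-space problem for Banach spaces \cite{elp}. Let $R(T)=\sum_{a\in T}\|\lambda_T(a)-\sigma(\phi_a)\|_1$. A family of at most $2^jk$ members splits into halves $T_1,T_2$ of at most $2^{j-1}k$ members. Equation~\ref{compare} gives
\[
R(T)\le R(T_1)+R(T_2)+C\eta\,w(T)\sqrt{2^jL}.
\]
The weights add and the series in $j$ is geometric, so $R(T)\le C\eta\,w(T)\sqrt{L(1+|T|/k)}$ for every $T$.

Now let $\rho$ be a density operator, and suppose that $|T|\le8d$ and $\sum_{a\in T}\proj{\phi_a}\le\rho$. Further vectors complete $T$ to a family $S$ whose sum is $\rho$. The bound on $R(T)$, with Eqs.~\ref{reg} and \ref{compare}, shows that
\begin{equation}\label{group}
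\sum_{a\in T}\|\Lambda_\rho(\phi_a)-\sigma(\phi_a)\|_1\le C\eta\sqrt{Ld/k}.
\end{equation}

Finally, any ensemble can be divided into such families. Write it as $\rho=\sum_a\proj{\psi_a}$ with $\psi_a\ne0$, so that the vectors $u_a=\rho^{-1/2}\psi_a$ resolve the identity on the support of $\rho$. Choose an integer $r$ with $r\|u_a\|^2\ge1$ for all $a$. Replace $\psi_a$ by $n_a=\lceil r\|u_a\|^2\rceil$ copies of $\psi_a/\sqrt{n_a}$. This leaves the total error unchanged and ensures that $1/(2r)\le\|u_a\|^2\le1/r$.

The theorem of Marcus, Spielman and Srivastava, stated in the appendix, partitions the indices into $r$ classes $T$ with $\sum_{a\in T}\proj{u_a}\le4I/r$. Taking the trace shows that $|T|\le8d$. Thus Eq.~\ref{group} applies in each class to $\phi_a=\sqrt r\,\psi_a/2$. Summing over the classes and multiplying by $4/r$ gives
\[
\sum_a\|\Lambda_\rho(\psi_a)-\sigma(\psi_a)\|_1\le C\eta\sqrt{Ld/k}.
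\]
The minimax argument supplies a single linear map with this error on every unit vector. Together with Eq.~\ref{born}, this proves Eq.~\ref{linup}.

\subsection{A nonlinear device}\label{device}

That the factor $\sqrt{d/k}$ is needed is shown by a device which responds only to large overlaps with a list of unit vectors $u_1,\dots,u_n$. Suppose that there are a number $b$ and an integer $s$, with $\theta=b/s<1$, such that
\begin{equation}\label{rip}
\sum_{a\in T}\proj{u_a}\le bI\quad(|T|\le s),\qquad
|\braket{u_a}{u_{a'}}|^2\le\theta\quad(a\ne a').
\end{equation}
Let $r_a(i)\ge-1$ be real functions of the outcome. Under the uniform distribution of $i$ they are to be uncorrelated, with mean zero and variance $v$.

For a unit vector $\Psi$, let $\rho_R$ be the state of the reference. Define the reference operators $G_a(\Psi)=\braket{u_a}\Psi\braket\Psi{u_a}$ and the set $H(\Psi)=\{a:\Tr G_a(\Psi)>\theta\}$. This set has fewer than $s$ members, since $s$ of them would have traces summing to more than $b$. Consequently $\sum_{a\in H(\Psi)}G_a(\Psi)\le b\rho_R$. For $d'=1$ and $0\le t\le1$, the operators
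\begin{equation}\label{dev}
\Omega_i(\Psi)=\frac1m\Big[\rho_R+\frac tb\sum_{a\in H(\Psi)}r_a(i)\,G_a(\Psi)\Big]
\end{equation}
are therefore positive, with total trace one. The device is defined by $P(e|\Psi)=\Tr[E\,\Omega(\Psi)]$, and obeys (P1) exactly.

The other postulates are checked with the following consequence of orthogonality, valid for $k\times k$ matrices $x_a$:
\begin{equation}\label{orth}
\frac1m\sum_i\Big\|\sum_ar_a(i)x_a\Big\|_1\le\Big(vk\sum_a\|x_a\|_2^2\Big)^{1/2}.
\end{equation}
For (P2), let $x_a$ be the difference between the two ensemble averages of the operator which equals $G_a(\Psi)$ if $a\in H(\Psi)$ and is zero otherwise. Then $\sum_a\|x_a\|_1\le2b$. The averages of $G_a$ itself agree, and each omitted term has trace at most $\theta$, so $\|x_a\|_1\le2\theta$. Hence $\sum_a\|x_a\|_2^2\le4b\theta$, and the two average outputs differ by at most $2t\sqrt{vk/s}$ in trace norm.

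For (P3), the difference $\bra{f_c}\Omega_i(\Psi)\ket{f_c}-\sigma_i(\phi_c)$ equals $(t/bm)\sum_ar_a(i)x_{ac}$. Here $x_{ac}=\pm|\braket{u_a}{\phi_c}|^2$ if $a$ lies in exactly one of $H(\Psi)$ and $H(\phi_c/\|\phi_c\|)$, and $x_{ac}=0$ otherwise. Absence from the first set gives $|x_{ac}|\le\theta\|f_c\|^2$. Absence from the second gives $|x_{ac}|\le\theta\|\phi_c\|^2\le\theta\|f_c\|^2$. Also $\sum_a|x_{ac}|\le2b\|\phi_c\|^2$. It follows that
\[
\sum_c\Big(\sum_ax_{ac}^2\Big)^{1/2}\le\sqrt{2b\theta}\sum_c\|f_c\|\,\|\phi_c\|\le\sqrt{2b\theta k}.
\]
By the scalar case of Eq.~\ref{orth}, the total discrepancy is again at most $2t\sqrt{vk/s}$. Both discrepancies have total trace zero, so a test detects at most half of either. All three postulates thus hold with
\begin{equation}\label{deveps}
\eps=t\sqrt{vk/s}.
\end{equation}

For large $d$, the appendix provides $n=64d^2$ vectors satisfying Eq.~\ref{rip} with $b=16$ and $s=\lfloor d/(2\ln5n)\rfloor$. Let $m$ be a power of two with $n<m\le2n$. For the $r_a$ take $n$ non-constant columns of the Sylvester-Hadamard matrix of order $m$, each multiplied by an independent random sign. Then $v=1$, and each row $(r_a(i))_a$ is a uniformly random sign vector.

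The vectors $(\bra{u_a}X\ket{u_a})_a$, with $X$ Hermitian, form a subspace $\mathcal V\subset\mathbb R^n$ of dimension at most $n/64$. By the appendix, a random sign vector has expected $\ell_1$ distance at least $n/8$ from $\mathcal V$. The column signs can therefore be fixed so that the rows have average distance at least $n/8$ from $\mathcal V$.

On the input $u_a$ one has $H=\{a\}$, and outcome $i$ has probability $[1+tr_a(i)/16]/m$. For any linear rule, the real part of $(m\Lambda_i(u_a)-1)_a$ lies in $\mathcal V$. Its error, summed over $i$ and $a$, is therefore at least $tn/128$. For some input, some set of outcomes then has its probability wrong by at least $t/256$. With Eq.~\ref{deveps} this gives $\Dl\ge\eps\sqrt{s/k}/256$, which proves Eq.~\ref{linlow}.

The value of $i$ could equally be written into the outgoing system instead of being announced. The same estimates then apply to a device with one outcome, whose nonlinearity lies entirely in the update rule.

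\subsection{Complete positivity}

Normalisation is dealt with first. Suppose that $\Lambda$ is completely positive and that $\|\Lambda(\phi)-\sigma(\phi)\|_1\le\delta$ on unit vectors. Then $\Tr\Lambda(\phi)\le1+\delta$, so for any fixed state $\tau\in\mathcal A$ the map
\[
\Phi(X)=\frac{\Lambda(X)}{1+\delta}+\Big[\Tr X-\frac{\Tr\Lambda(X)}{1+\delta}\Big]\tau
\]
is an instrument. Dropping its positive second term shows that $\Tr[E(\sigma(\phi)-\Phi(\phi))]\le2\delta$ whenever $0\le E\le I$. Replacing $E$ by $I-E$ gives the opposite inequality. Hence
\begin{equation}\label{norm}
\Dk\le2\delta+3\eps .
\end{equation}

When $k\ge d$, every ensemble can be prepared by measuring the reference \cite{hjw}, as in the exact argument of Ref.~\cite{sbg}. Let $\rho=\sum_a\proj{\phi_a}$ be a density operator with nonzero eigenvalues $p_r$ and eigenvectors $\ket r$. Put
\[
\Psi=\sum_r\sqrt{p_r}\,\ket r\ket r,\qquad f(\phi)=\sum_rp_r^{-1/2}\braket\phi r\,\ket r .
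\]
Then $\braket{f(\phi_a)}\Psi=\phi_a$ and $\sum_a\proj{f(\phi_a)}\le I$. The linear map $\Lambda(\ket x\bra y)=\bra{f(x)}\Omega(\Psi)\ket{f(y)}$ has a Choi matrix of the form $K\Omega(\Psi)K^\dagger$, and so is completely positive \cite{choi}. By Eq.~\ref{S} its total error on the ensemble is at most $\eta$. The minimax argument, over completely positive maps, gives a single map with $\delta=\eta$. Equation~\ref{norm} now proves Eq.~\ref{full}.

When $d'\le k<d$, the reference reveals only part of the Choi matrix at a time. Fix $d^2$ unit vectors whose projectors form a basis of the Hermitian matrices, and let $\Lambda$ be the linear map which agrees with $\sigma$ on them. Equation~\ref{M} gives $\|\Lambda(\phi)-\sigma(\phi)\|_1\le C'\eps$ on unit vectors.

Fix also a resolution of the identity $\proj{f_c}$ whose elements span $M_k$. Every $B\in\mathcal A\otimes M_k$ can be written as $\sum_c\bra{f_c}B\ket{f_c}\otimes F_c$, with matrices $F_c$ independent of $B$ and $m$. Equation~\ref{S} therefore implies
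\begin{equation}\label{ent}
\|\Omega(\Psi)-(\Lambda\otimes\id)(\Psi)\|_1\le C'\eps
\end{equation}
for unit $\Psi$.

Let $J_i=\sum_{p,p'}\Lambda_i(\ket p\bra{p'})\otimes\ket p\bra{p'}$ be the Choi matrices, acting on $\mathbb C^{d'}\otimes\mathbb C^d$. Any unit input has the form $\Psi=\sum_p\ket p\otimes K\ket p$, with $K$ a $k\times d$ matrix and $\Tr K^\dagger K=1$. Then $(\Lambda_i\otimes\id)(\Psi)=KJ_iK^\dagger$, where $K$ acts on the second factor. Choose $K^\dagger K=\Pi/k$ for a projector $\Pi$ of rank $k$. Since $\Omega(\Psi)\ge0$, Eq.~\ref{ent} gives
\begin{equation}\label{neg}
\sum_i\Tr(\Pi J_i\Pi)_-\le C'\eps\qquad\text{for every such }\Pi .
\end{equation}

Put $t_i=\|J_i\|$. Expanding in the fixed basis shows that $\sum_it_i\le C'$. Let $-\delta_it_i$ be the least eigenvalue of $J_i$ if this is negative, and put $\delta_i=0$ otherwise. In the first case, a unit eigenvector $\nu$ lies in $\mathbb C^{d'}\otimes W$ for some subspace $W$ of dimension $d'$. With $\Pi_W$ the projector onto $W$, define
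\[
\gamma=\Tr[(I-\Pi)\Pi_W].
\]
The vector $u=(I-\Pi)\nu$ has $\|u\|^2\le\gamma$, and
\[
\bra\nu\Pi J_i\Pi\ket\nu=-\delta_it_i+2\delta_it_i\|u\|^2+\bra uJ_i\ket u\le-\delta_it_i+3t_i\gamma .
\]
Thus $\Tr(\Pi J_i\Pi)_-\ge\delta_it_i/2$ whenever $\gamma\le\delta_i/6$. The appendix shows that, for a uniformly random $\Pi$ or $W$,
\begin{equation}\label{ball}
c'x^q\le\Pr(\gamma\le x)\le C'x^q,\qquad 0<x\le1 .
\end{equation}
Averaging Eq.~\ref{neg} over $\Pi$ gives $\sum_it_i\delta_i^{1+q}\le C'\eps$. H\"older's inequality then yields
\[
\sum_it_i\delta_i\le\Big(\sum_it_i\Big)^{q/(1+q)}\Big(\sum_it_i\delta_i^{1+q}\Big)^{1/(1+q)}\le C'\eps^{1/(1+q)} .
\]
Adding $t_i\delta_iI$ to each $J_i$ makes $\Lambda$ completely positive, and changes its outputs by $d'\sum_it_i\delta_i$ in trace norm. Equation~\ref{norm} gives the upper bound in Eq.~\ref{holder}.

For the lower bound, a negative eigenvalue is spread evenly over all directions. Let $\nu$ be a maximally entangled unit vector in $\mathbb C^{d'}\otimes W$, and put $\nu_g=(I\otimes g)\nu$ for $g\in U(d)$. Take $0<\delta\le1/(2d')$. Divide $U(d)$ into finitely many Borel cells $\mathcal G_i$, with points $g_i$ such that $|\braket{\nu_g}{\nu_{g_i}}|^2\ge1-\delta/4$ on $\mathcal G_i$. Using normalised Haar measure, define
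\begin{equation}
J_i=\frac1Z\int_{\mathcal G_i}\big[I-(1+\delta)\proj{\nu_g}\big]\,dg,\qquad Z=d'-\frac{1+\delta}d .
\end{equation}
Here $1/4\le Z\le d'$, and these are the Choi matrices of a trace-preserving linear map $\Lambda$. Evaluating $J_i$ on $\nu_{g_i}$ shows that
\begin{equation}\label{far}
\sum_i\Tr(J_i)_-\ge\delta/(2Z).
\end{equation}

Very little of this negativity is visible on any one input. The matrix $K$ of a unit input has $\|K\|\le1$, and $K=K\Pi$ for some $\Pi$ of rank $k$. Compressed by $\Pi$, the integrand has at most one negative eigenvalue, $1-(1+\delta)\|\Pi\nu_g\|^2\ge-\delta$. This is negative only if $\|(I-\Pi)\nu_g\|^2<\delta$, which means that $\gamma<d'\delta$ for the subspace $gW$. By Eq.~\ref{ball},
\[
\sum_i\Tr(KJ_iK^\dagger)_-\le C'\delta^{1+q}.
\]
Let $\Omega(\Psi)$ be the normalised positive part of $(\Lambda\otimes\id)(\Psi)$, and set $P(e|\Psi)=\Tr[E\,\Omega(\Psi)]$. These are genuine probabilities, within $C'\delta^{1+q}$ of a linear expression for which the differences in (P1)--(P3) vanish. The device therefore obeys the postulates with $\eps=C'\delta^{1+q}$.

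Any instrument $\Phi$ has positive Choi matrices. By Eq.~\ref{far}, these differ from the $J_i$ by at least $\delta/(2Z)$ in total trace norm. Expanding in the fixed basis, $\|\Lambda(\phi)-\Phi(\phi)\|_1\ge c'\delta$ for some unit $\phi$. Hence $\Dk\ge c'\delta-C'\delta^{1+q}$. As $q\ge1$, this proves the lower bound in Eq.~\ref{holder} for small $\eps$.

Uniformity in the number of outcomes is essential to this exponent. Choosing in Eq.~\ref{neg} a separate $\Pi$ for each $i$, with range containing $W$, gives the further bound $\Dk\le C'm\eps$.

\section{Applications}

Three examples illustrate these results. The first supplies the last case of (II), the second carries a known security bound over to imperfect postulates, and the third shows that the nonlinear device has a real cryptographic advantage.

\subsection{Transposition and $k$-positive maps}

Suppose that $k<\min(d,d')$, and let $V$ be a $d'\times d$ partial isometry of rank $k+1$. Following the standard construction of $k$-positive maps \cite{tomiyama}, define two outcomes by
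\[
\Lambda_1(X)=\frac{k\Tr(X)I-VXV^\dagger}{kd'},\qquad
\Lambda_2(X)=\frac{\Tr(VXV^\dagger)}{kd'^2}\,I .
\]
Their sum preserves the trace, and $\Lambda_2$ is completely positive. The Choi matrix of $\Lambda_1$ is proportional to $kI-\proj\nu$, where $\nu=\sum_pV\ket p\otimes\ket p$. It is not positive, since $\|\nu\|^2=k+1$. Each compression by a projector of rank $k$ is positive, since $\|\Pi\nu\|^2\le k$.

Thus $\Lambda\otimes\id$ gives valid probabilities which obey the postulates with $\eps=0$. The instruments form a closed set, so $\Dk>0$. For a qubit without a reference, $\Lambda_1$ is proportional to transposition followed by a unitary.

\subsection{The BB84 protocol}

In the BB84 protocol \cite{bb84}, Alice encodes a random bit as $\ket0,\ket1$ or as $\ket+,\ket-$, choosing each basis with probability $1/2$. Consider the rounds in which Bob measures in her basis, and let Eve's device output a guess for the bit. Reference~\cite{fbc} finds $3/4$ as the largest probability that all three agree.

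The bound holds for any instrument. The projectors $\proj0$ and $\proj+$ have Hilbert-Schmidt overlap $1/2$, so each Kraus operator obeys
\[
|\bra0A\ket0|^2+|\bra+A\ket+|^2\le\tfrac32\Tr A^\dagger A,
\]
and likewise for $\ket1,\ket-$. Each input has probability $1/4$, and the traces sum to $2$, which gives $3/4$.

The probability of agreement is an average of probabilities of system tests. If Eve's device is known only to obey the postulates with a qubit reference, Eq.~\ref{full} therefore gives
\begin{equation}
P(A=E=B)\le\tfrac34+31\eps .
\end{equation}

\subsection{Conjugate coding}

Let $d$ be a large prime power, and let the $u_a$ be the $d(d+1)$ vectors of a complete set of mutually unbiased bases \cite{wf}. Alice chooses a basis and two distinct vectors in it at random, and sends one of the two, each with probability $1/2$. Eve must measure at once and keep only a classical record. The pair is then announced, and she guesses which member was sent. This is a discrimination problem with post-measurement information \cite{bww}.

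A quantum measurement may be refined into elements $t_l\proj{g_l}$, with unit $g_l$ and $\sum_lt_l=d$. For a fixed unit $g$ put $p_a=|\braket g{u_a}|^2$. These sum to one in each basis, and $\sum_ap_a^2=2$ \cite{kr}. Averaging over the announced pair gives
\[
\E(p_a+p_{a'})=\frac2d,\qquad \E(p_a-p_{a'})^2=\frac2{d(d+1)} .
\]
Eve's success probability is consequently at most
\begin{equation}
\frac d2\,\sup_g\E\max(p_a,p_{a'})\le\frac12+\frac d4\sqrt{\frac2{d(d+1)}}<0.854 .
\end{equation}

Now give Eve the device of Section~\ref{device}, with $t=1$. Distinct vectors have overlaps of modulus at most $d^{-1/2}$. Bounding the Gram matrix by its row sums shows that Eq.~\ref{rip} holds with $s=\lfloor\sqrt d/19\rfloor$ and $b=20/19$. Let the outcome be a string containing a symbol from $\{1,\dots,20\}$ for each $a$. Put $r_a=19$ if that symbol is $1$, in which case $a$ is called marked, and $r_a=-1$ otherwise. Then $v=19$.

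By Eq.~\ref{dev}, the vector sent is marked with probability $0.9525$, and its partner independently with probability $0.05$. Eve picks the marked member of the pair if there is exactly one, and otherwise tosses a coin. She succeeds with probability
\[
\tfrac12+\tfrac12(0.9525-0.05)>0.95 .
\]
Yet by Eq.~\ref{deveps} her device obeys the postulates with $\eps\le C\sqrt k\,d^{-1/4}$. For any fixed reference this tends to zero as $d$ grows.

\section{Conclusion}

The derivation of the Kraus rule has been extended to postulates which hold only approximately, and its accuracy has been determined for each size of reference. A reference as large as the system gives an error linear in $\eps$, whatever the dimensions and the number of outcomes. With a smaller one, the distance from a linear rule can be amplified by about $\sqrt{d/k}$. The distance from the Kraus rule can then be as large as a fractional power of $\eps$, or fail to vanish at all. For a destructive measurement with no reference, that power is exactly $1/d$. Conditional probabilities, given an earlier or a later outcome, inherit these bounds on division: the error is at most $2\Dk/p$ when the condition has probability $p>\Dk$.

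Two quantitative questions remain. For $N$ polynomial in $d$, the bounds in Eqs.~\ref{linup} and \ref{linlow} differ by a factor of order $\ln d$. The dependence on dimension of the constants in Eq.~\ref{holder} has also not been determined. Neither affects the lesson for security: a small tolerance in the postulates does not alone limit an eavesdropper, and must be judged against the entanglement with which they hold.

\appendix

\section*{Appendix: Convexity and random matrices}

\emph{Minimax.} Let $\mathcal C$ be a closed convex set of linear maps. Suppose that for each finite ensemble of unit vectors some $\Lambda\in\mathcal C$ has average error $\|\Lambda(\phi)-\sigma(\phi)\|_1$ at most $\delta$. Take a finite set $F$ of unit vectors whose projectors span $M_d$. Let $Q\subset\mathbb R^F$ consist of the vectors which dominate, coordinate by coordinate, the errors of some $\Lambda\in\mathcal C$. This set is convex. It is closed, because bounding the errors on $F$ bounds $\Lambda$.

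If $(\delta,\dots,\delta)$ were outside $Q$, a strictly separating functional would have non-negative coefficients. After normalisation it would be an ensemble contradicting the hypothesis. The maps with error at most $\delta$ on $F$ therefore form a non-empty compact set. These sets have the finite intersection property as $F$ varies, so one map has error at most $\delta$ everywhere.

\emph{Measurability.} The difference of two pure states at trace distance $t$ is $t$ times a difference of two other pure states. Equation~\ref{M} thus gives $\|\Omega(\Psi)-\Omega(\Psi')\|_1\le4\eta+2t$. If $\eta=0$ then $\Omega$ is continuous. Otherwise, divide the pure states into finitely many Borel cells of diameter at most $\eta$, and replace $\Omega$ on each by its value at one point. This changes $\Omega$ and $\sigma$ by at most $6\eta$, so Eqs.~\ref{M} and \ref{S} survive with $C\eta$ in place of $\eta$.

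The mean of an integrable random vector in finite dimensions is a finite convex combination of its values. Applied to the pair $(\proj\Psi,\Omega(\Psi))$, this extends Eq.~\ref{M} to expectations.

\emph{Gaussian matrices.} A $k\times n$ matrix of independent real standard Gaussians has norm at most $C(\sqrt k+\sqrt n+u)$, except with probability $2e^{-u^2}$ (Ref.~\cite{vershynin}, Theorem 4.4.5). Treating real and imaginary parts separately, $\beta=\|\sum_{a=1}^n\proj{z'_a}\|$ obeys $\E\beta^2\le C(1+n/k)^2$. The same holds for the vectors $f_{a\xi}$ with fixed $\xi$.

Next, consider $Y=\sum_jx_jB_j$, with independent standard Gaussians $x_j$ and fixed $M\times M$ matrices $B_j$. Let $v$ be the larger of $\|\sum_jB_jB_j^\dagger\|$ and $\|\sum_jB_j^\dagger B_j\|$. Then $\Pr(\|Y\|\ge u)\le2Me^{-u^2/2v}$ (Ref.~\cite{tropp}, Theorem 4.1.1), and integration gives $\E\|Y\|^2\le2v(1+\ln2M)$. Complex standard Gaussians give the same $v$.

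For $Y=\sum_{a=1}^ny_a\otimes\ket{z'_a}\bra{z_a}$, condition on the $z'_a$. The coefficients are $y_a\otimes\ket{z'_a}\bra r/\sqrt k$ for $r=1,\dots,k$. The two sums defining $v$ are bounded by $\beta$ and by $\sum_a\|z'_a\|^2/k\le\beta$. With $M=Nk$ this gives $\E\|Y\|^2\le CL(1+n/k)$.

\emph{Partitions.} The following is Corollary 1.5 of Ref.~\cite{mss}. If finitely many complex vectors satisfy $\sum_a\proj{u_a}=I$ and $\|u_a\|^2\le\delta$, then for each positive integer $r$ their indices can be partitioned into $r$ classes $T$ with $\|\sum_{a\in T}\proj{u_a}\|\le(r^{-1/2}+\delta^{1/2})^2$.

\emph{Random vectors.} Equation~\ref{rip} is obtained by the usual net argument of compressed sensing \cite{bddw}. Give the $u_a$ independent random entries $\pm d^{-1/2}$, with $n$ and $s$ as in Section~\ref{device}. For a real unit vector $x$, the quantity $d\|\sum_ax_au_a\|^2$ is a sum of $d$ independent terms $\chi^2$, each with $\E e^{\chi^2/4}\le\sqrt2$. Hence $\|\sum_ax_au_a\|>2$ has probability at most $2^{d/2}e^{-d}$.

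There are at most $n^s$ supports of size $s$, and the unit sphere on each has a $1/2$-net of at most $5^s$ points. Since $(5n)^s\le e^{d/2}$, with probability tending to one the bound $2$ holds on all the nets. The bound $4$ then holds on all the spheres, which is the first condition with $b=16$. By Hoeffding's inequality, each pair violates the second condition with probability at most $2e^{-\theta d/2}\le2(5n)^{-16}$. Both conditions can therefore be met for large $d$.

\emph{Sign vectors.} For a subspace $\mathcal V\subset\mathbb R^n$ of dimension at most $D$, the number of sets $\{a:g_a>0\}$ with $g\in\mathcal V$ is at most $\sum_{j\le D}\binom nj$ \cite{sauer,dudley}. For $D=n/64$ this is at most $2^{nh(1/64)}$, where $h$ is the binary entropy. A Hamming ball of radius $n/4$ has at most $2^{nh(1/4)}$ points, and $h(1/64)+h(1/4)<0.93$. With probability at least $1-2^{-0.07n}\ge1/2$, a random sign vector thus disagrees with every such pattern in more than $n/4$ places. Each disagreement contributes at least one to the $\ell_1$ distance, whose mean is therefore at least $n/8$.

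\emph{Random subspaces.} To prove Eq.~\ref{ball}, let $\Pi$ project onto the first $k$ coordinates. Let $W$ be spanned by the columns of a $d\times d'$ complex Gaussian matrix $\Gamma$. Write $\Gamma_1$ for its first $k$ rows and $\Gamma_2$ for the rest, so that $\gamma=\Tr[\Gamma_2(\Gamma^\dagger\Gamma)^{-1}\Gamma_2^\dagger]$. As $\Gamma_2$ has $q$ entries, $\Pr(\|\Gamma_2\|_2^2\le x)$ is at most $x^q/q!$, and is at least $e^{-1}x^q/q!$ for $x\le1$.

Since $k\ge d'$, the event $\Gamma_1^\dagger\Gamma_1\ge I$ has positive probability. On it $\gamma\le\|\Gamma_2\|_2^2$, which gives the lower bound. Conversely, $\gamma\ge\|\Gamma_2\|_2^2/(\|\Gamma_1\|^2+\|\Gamma_2\|_2^2)$. Hence $\gamma\le x\le1/2$ implies $\|\Gamma_2\|_2^2\le2x\|\Gamma_1\|^2$, and averaging over $\Gamma_1$ gives the upper bound. For $x>1/2$ it holds on enlarging $C'$.

\end{document}
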